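# On the ends of complete embedded translating solitons of the mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract:** Suppose that one end of a properly embedded translating soliton in $\mathbb R^3$ is disjoint from a bowl soliton. We show that its ends are then ordered by height, that at most two of them are limit ends, and that every annular end is exponentially asymptotic to a vertical translate of that bowl. No bound on the genus, the entropy or the curvature is assumed.

**Key Words:** Mean curvature flow, translating soliton, bowl soliton, limit end, annular end.

**AMS Subject Classification:** 53E10, 53A10

## 1 - Introduction

**1.1 - Main Results.** By a **soliton** we mean a surface in $\mathbb R^3$ whose mean curvature vector satisfies
$$\vec H=e_z^\perp.\tag{1.1}$$
Equivalently, it is minimal for the metric $g:=e^z\delta$ (see [14]). The **bowl**, or Grim paraboloid, is the entire rotationally symmetric solution $z=u(r)$ with $u(0)=0$. We denote
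$$h:=z-u(r),\qquad B_s:=\{h=s\},$$
and we also call any translate of $B_0$ a bowl. A **paraboloidal end** of height $\alpha$ is a soliton which is the graph, over the complement of a disk, of $u(r)+\alpha+w$, where $w$ and all its derivatives are $O(e^{-r^2/5})$.

Smith [22] and Dávila, del Pino & Nguyen [6] constructed embedded solitons of positive genus with three ends modelled on the bowl. This raises the converse question of what constraints an embedded soliton with such an end must satisfy.

For minimal surfaces, the corresponding theory rests on three results:

- the ordering theorem of Frohman & Meeks [8];
- Collin's theorem [4], that annular ends have finite total curvature whenever there is more than one end;
- the theorem of Collin, Kusner, Meeks & Rosenberg [5], that there are at most two limit ends.

We prove analogues of all three.

**Theorem A**

*Let $E$ be a properly embedded soliton diffeomorphic to $S^1\times[0,\infty[$. If $E$ is disjoint from $B_0$, then, outside a compact set, $E$ is a paraboloidal end.*

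For an end $\xi$ of a surface, let $h_-(\xi)$ and $h_+(\xi)$ denote the lower and upper limits of $h$ at $\xi$.

**Theorem B**

*Let $M$ be a connected, properly embedded soliton without boundary. Suppose that some end of $M$ has a representative disjoint from some bowl, which we translate to be $B_0$. Then*

*(1) given two distinct ends, we may label them $\xi,\xi'$ so that $h_+(\xi)\le\alpha\le h_-(\xi')$ for some $\alpha\in\mathbb R$;*

*(2) with at most two exceptions, every end is isolated, lies between two vertical translates of $B_0$, and has area comparable to $t^{3/2}$ below height $t$;*

*(3) $M$ has countably many ends, and at most two limit ends; and*

*(4) every annular end of $M$ is paraboloidal.*

Item (2) uses the following result, for which embeddedness is not needed.

**Theorem C**

*A connected, properly immersed soliton with compact boundary over which $h$ is bounded has finitely many ends. If its boundary is empty, then it has finite entropy.*

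**Corollary D**

*Let $M$ be as in Theorem B. If $M$ has finite topology, then all its ends are paraboloidal, with a common axis, and $M$ has finite entropy. If $M$ has finite genus and only one end, then it is a bowl.*

**Remark:** By Theorem B, a surface with three limit ends, or with a Cantor set of ends, has no proper embedding as a soliton with even one paraboloidal end. The two exceptional ends are the top and the bottom one, as in the disconnected stack $\bigcup_{n\in\mathbb Z}B_n$.

**Remark:** The closest earlier results start from prescribed asymptotics or from finite entropy. Martín, Savas-Halilaj & Smoczyk [18] characterise the bowl among embedded solitons with a single end smoothly asymptotic to it. Hershkovits [11] characterises it by its multiplicity-one cylindrical blow-down. Gama, Martín & Møller [9], [10] describe solitons in slabs with finite genus and finite entropy, and [16] and [23] bound the number of ends in terms of the entropy. Here the asymptotics and the finiteness of the entropy are conclusions. Finite topology alone does not imply finite entropy, as the helicoid-like solitons of [12] show.

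**Remark:** We prove nothing about solitons for which every end representative meets every bowl. Nor do we decide whether an embedded end lying between two bowls can have infinite genus.

**1.2 - Techniques.** The outline is that of [5] and [8]: ends are separated by stable surfaces, and the trapped ends are then shown to have controlled area. For minimal surfaces, the first step uses the fact that stable ends have finite total curvature, and the second uses special superharmonic functions. Neither is available for solitons. The proof is organised as follows.

**A - Barriers.** In Chapter 2, we show that $h$ cannot tend to $\pm\infty$ along an end. We then prove a crossing lemma, which says that the lowest layer of an end has no long slits. It exploits the fact that, far out along the bowl, (1.1) becomes a heat equation over the circle.

**B - Annular Ends.** In Chapter 3, we prove Theorem A. As in the work [2] of Colding & Minicozzi on the generalised Nitsche conjecture, their one-sided curvature estimate makes the lowest layer a local graph. The crossing lemma excludes slits in this graph, and the topology of the annulus excludes holes.

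**C - Area Growth.** In Chapter 4, we prove Theorem C using an almost monotone flux, which replaces the superharmonic functions of [5].

**D - Separating the Ends.** In Chapter 5, we show that stable solitons with compact boundary have finite topology. This adapts the harmonic form arguments used for complete solitons by Impera & Rimoldi [15] and Kunikawa & Saito [17]. Theorem A then applies to the stable separating surfaces, and Theorem B follows.

**1.3 - Notation.** We use cylindrical coordinates $(r,\theta,z)$ and denote $\Pi(r,\theta,z):=(z,\theta)$. The open Euclidean ball of centre $p$ and radius $\rho$ is $\mathbb B(p,\rho)$. Over a soliton, $\nu=(\nu_r,\nu_\theta,\nu_z)$ is a local unit normal, and $\nabla$, $\Delta$ and $\mathrm{div}$ are intrinsic. The ambient derivative is $D$. We write $a\lesssim b$ when $a\le Cb$ for a constant $C$, which may depend on the soliton.

An **exterior soliton** is a connected, non-compact, properly immersed soliton with non-empty compact boundary. Limits **along** it are taken over sequences leaving every compact set. The standard results that we use are stated in Appendix A.

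## 2 - Barriers

**2.1 - The Drift Laplacian.** Over a soliton $\Sigma$, denote $L:=\Delta+\langle\nabla z,\nabla\cdot\rangle$. By (1.1), for every ambient function $f$,
$$Lf=\mathrm{Tr}_\Sigma D^2f+f_z.$$
We use the words subharmonic and superharmonic with respect to $L$. Let $r_a$ denote the horizontal distance to $a\in\mathbb R^2$, and set $S_a:=r_a^2/2-z$ and $P_a:=r_a^2/4-z$. Then
$$\begin{gathered}Lz=1,\qquad \Delta z=\nu_z^2,\qquad Le^{-z}=-\nu_z^2e^{-z},\\ LS_a=\nu_z^2,\qquad LP_a\le0,\qquad L|X-p|^2=4+2(z-z(p)),\end{gathered}\tag{2.1}$$
where $X$ is the position vector.

The function $v:=u'$ is positive for $r>0$ and solves $v'=(1+v^2)(1-v/r)$. As $r\to\infty$, it satisfies $v=r-r^{-1}+O(r^{-3})$ and $v'=1+O(r^{-2})$ (see [1] and [22, Section 2.1]). Denote $W:=|Dh|=\sqrt{1+v^2}$. Wherever $h$ is bounded and $z$ is large,
$$r^2=2z+O(\log z),\qquad W^2=2z+O(\log z).\tag{2.2}$$
Since $D^2h$ has eigenvalues $-v'$, $-v/r$ and $0$ in the directions $e_r$, $e_\theta$ and $e_z$, the equation for $v$ yields
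$$Lh=v'\,(W^{-2}-\nu_z^2)+(v/r-v')\,\nu_\theta^2.\tag{2.3}$$
Finally, since every level set of $h$ is a soliton, $h$ has no interior local extremum over a connected soliton unless it is constant there.

**Lemma 2.1.1**

*The function $z$ is unbounded above over every exterior soliton $E$.*

**Proof:** Suppose that $z\le T$ over $E$ and that $r\le R$ over $\partial E$. For every $a$, the superharmonic function $P_a$ tends to $+\infty$ along $E$, and so attains its minimum on $\partial E$. Taking $a$ to be the horizontal projection of $p\in E$ gives
$$-z(p)\ge\tfrac14(r(p)-R)_+^2-T.$$
Thus $z\to-\infty$ along $E$, and $r^2\lesssim1+|z|$.

For every $\Lambda>0$, the subharmonic function $S_0-\Lambda e^{-z}$ therefore tends to $-\infty$ along $E$, and so is bounded above by $\max_{\partial E}S_0$. Letting $\Lambda\to0$, we see that $S_0$ is bounded above. This is absurd, since $S_0\ge-z$. $\square$

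**2.2 - Rotationally Symmetric Barriers.**

**Lemma 2.2.1**

*There exists $R_0$ with the following property. If $\psi=\psi(z)$ satisfies $0<\psi'\le2$ and $-\psi'/2\le\psi''\le0$, then, over the part of any soliton lying in $\{r\ge R_0\}$, the function $h-\psi$ has no interior local minimum and $h+\psi$ has no interior local maximum.*

**Proof:** At a critical point of $h\mp\psi$, the normal is parallel to $(1\mp\psi')e_z-ve_r$. Hence $\nu_\theta=0$ and $|\nu_z^2-W^{-2}|\le C\psi'/r^2$, for a universal $C$. By (2.3), $|Lh|\le\psi'/4$ for $r\ge R_0$. On the other hand, $L\psi=\psi'+\psi''|\nabla z|^2\ge\psi'/2$. At such a point we therefore have $L(h-\psi)<0$, respectively $L(h+\psi)>0$. $\square$

**Lemma 2.2.2**

*Along an exterior soliton $E$, the function $h$ tends neither to $+\infty$ nor to $-\infty$.*

**Proof:** Choose $T$ large, with $\partial E\subset\{z<T\}$, and denote $E_T:=E\cap\{z\ge T\}$. By Lemma 2.1.1, $E_T$ contains a point $p$ with $z(p)>T$.

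Suppose that $h\to+\infty$. For $k\ge2$, set $\psi_k:=\frac k2(1-e^{-(z-T)/k})$. Then $h-\psi_k$ attains its minimum over $E_T$. Wherever this function is negative, $u(r)=z-h>(z+T)/2\ge T$, so that $r\ge R_0$. By Lemma 2.2.1, a negative minimum is therefore attained on $\{z=T\}$. Letting $k\to\infty$ gives $h\ge z/2-C$ over $E_T$.

It follows that $S_0\to-\infty$ along $E_T$. The maximum principle, applied to $S_0-\Lambda e^{-z}$, now gives
$$S_0(p)\le\max_{E\cap\{z=T\}}S_0-\Lambda\,(e^{-T}-e^{-z(p)})$$
for all $\Lambda>0$, which is absurd.

Suppose now that $h\to-\infty$. Then $h$ is bounded above, and we may assume that $r\ge R_0$ over $E_T$. By Lemma 2.2.1, $h+4\psi_k$ attains its maximum on $\{z=T\}$. Letting $k\to\infty$ gives $h\le C-2z$, so that $P_0\to+\infty$ along $E_T$. We obtain a contradiction as before, using the superharmonic function $P_0+\Lambda e^{-z}$. $\square$

**2.3 - The Crossing Lemma.**

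**Lemma 2.3.1**

*Let $E$ be an exterior soliton along which $\alpha:=\liminf h$ is finite, and let $0<\kappa\le1$. For all sufficiently large $t$, every path in $\mathbb R\times S^1$ joining $\{z=t/e\}$ to $\{z=et\}$ meets $\Pi(E\cap\{h\le\alpha+\kappa\})$.*

*The same holds with $\alpha:=\limsup h$ and $E\cap\{h\ge\alpha-\kappa\}$.*

**Proof:** We prove the first assertion. The second follows upon replacing $h$ by $-h$ throughout. Denote $\sigma:=\log(z/t)$. Suppose that, for some large $t$, there is a path $\gamma$ violating the conclusion. We may take $\gamma$ to be a simple arc meeting $\{\sigma=\pm1\}$ only at its extremities.

We first construct a barrier. In the strip $[-1,1]\times\mathbb R$, with coordinates $(\sigma,\theta)$, consider the parallelograms
$$\mathcal T^\pm:=\{|\theta\mp2\pi\sigma|\le\pi/2\}.$$
The function
$$\Psi_0:=e^{2\pi\theta-(4\pi^2-1)\sigma/2}\cos(\theta-2\pi\sigma)$$
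is annihilated by $\partial_\sigma+\frac12\partial_\theta^2$, vanishes on the slanted sides of $\mathcal T^+$, and equals $1$ at the origin. Let $m\ge1$ be its maximum over $\mathcal T^+$. Choose a smooth function $\chi>0$ over $[-1,1]$ with $\chi'<0$, $\chi(-1)=m+1$ and $\chi(0)=1/2$. Set
$$\psi:=\frac\kappa m\,\big(\Psi_0-\chi(\sigma)\big).$$
Then $\psi<\kappa$ over $\mathcal T^+$ and $\psi(0,0)=\kappa/2m$. Moreover, for some $\eta>0$ independent of $t$,
$$\psi_\sigma+\tfrac12\psi_{\theta\theta}\ge\eta\ \text{ over }\mathcal T^+,\qquad\psi\le-\eta\ \text{ on its bottom and slanted sides}.\tag{2.4}$$

Now let $p\in E\cap\{z=t\}$ satisfy $h(p)\le\alpha+\kappa$, and rotate so that $\theta(p)=0$. The lifts of $\gamma$ divide the strip into regions. Let $\mathcal D$ be the one containing the origin. It meets $\{\sigma=1\}$ in an interval of length $2\pi$. The top sides of $\mathcal T^+$ and $\mathcal T^-$ are at distance $3\pi$ from one another, so one of them is disjoint from $\mathcal D$. Upon reflecting, we may suppose that it is the top side of $\mathcal T^+$.

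Let $\mathcal K$ be the part of the lift of $E\cap\{h\le\alpha+\kappa\}$ which lies over $\mathcal D\cap\mathcal T^+$. Since $h$ is bounded below and no point of $E\cap\{h\le\alpha+\kappa\}$ lies over $\gamma$, this set is compact. We claim that $f:=h-\alpha-\psi$ is positive over $\mathcal K$.

Indeed, $f>0$ wherever $h=\alpha+\kappa$. For large $t$, we have $h>\alpha-\eta$ over $\mathcal K$, so that $f>0$ also over the bottom and slanted sides of $\mathcal T^+$. A non-positive minimum of $f$ would thus be an interior local minimum. At such a point, $\nu$ is parallel to
$$(1-\psi_z)\,e_z-v\,e_r-r^{-1}\psi_\theta\,e_\theta.$$
Since $\psi_z=O(t^{-1})$, it follows by (2.2) that
$$\nu_\theta=O(t^{-1}),\qquad\nu_z^2=W^{-2}+O(t^{-2}).$$
Hence $Lh=O(t^{-2})$ by (2.3). Likewise, $\psi_{zz}$ and $D^2\psi(\nu,\nu)$ are $O(t^{-2})$, so that $L\psi=\psi_z+r^{-2}\psi_{\theta\theta}+O(t^{-2})$. By (2.2) and (2.4),
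$$Lf=-\frac1z\Big(\psi_\sigma+\frac12\psi_{\theta\theta}\Big)+O(t^{-2}\log t)<0$$
for large $t$. This is impossible at a local minimum, and the claim follows.

Evaluating $f$ at $p$, we conclude that $h\ge\alpha+\kappa/2m$ over the whole of $E\cap\{z=t\}$. Suppose that this happens for a sequence $t_n\to\infty$. The maximum principle, applied between consecutive levels, then gives the same bound over $E\cap\{z\ge t_1\}$. However, $z\to\infty$ along every divergent sequence over which $h$ is bounded, and so this contradicts the definition of $\alpha$. $\square$

## 3 - Annular Ends

Throughout this chapter, $E$ is as in Theorem A.

**3.1 - The Soliton Near the Bowl.**

**Lemma 3.1.1**

*Fix $b>0$. If $p\in E$ satisfies $|h(p)|\le b$, and if $z(p)$ is sufficiently large, then every component of $E\cap\mathbb B(p,1/2)$ is simply connected.*

**Proof:** Let $\gamma$ be a simple closed curve in $E\cap\mathbb B(p,1/2)$, and let $a$ be the horizontal projection of $p$. Over $\gamma$, we have $S_a\le5/8-z(p)$.

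Suppose first that $\gamma$ is essential in $E$. Together with $\partial E$, it then bounds a compact annulus. Over this annulus, consider the subharmonic function
$$F:=S_a-z(p)^2e^{-z}.$$
By (2.2), $|a|^2\lesssim z(p)$. For large $z(p)$, we therefore have $F\le5/8-z(p)$ over both boundary curves. However, the annulus contains a point at height $z(p)-1$, and at this point
$$F\ge1-z(p)-z(p)^2e^{1-z(p)}>5/8-z(p).$$
This contradicts the maximum principle.

The curve $\gamma$ thus bounds a disk in $E$. Over this disk, $-z\le S_a\le5/8-z(p)$. By (2.1), $|X-p|^2$ is therefore subharmonic there, and so the disk lies in $\mathbb B(p,1/2)$. $\square$

**Lemma 3.1.2**

*Fix $b>0$. There exists $T$ such that $E$ has bounded curvature over $E\cap\{|h|\le b,\ z\ge T\}$, and $\Pi|_E$ is a local diffeomorphism at every point of this set. Furthermore, $|\nu_r|\to1$ along this set.*

**Proof:** Let $(p_n)$ be a divergent sequence in $E\cap\{|h|\le b\}$. The distance from $p_n$ to $B_0$ tends to zero. By Lemma 3.1.1 and Theorem A.1.1, a neighbourhood of $p_n$ in $E$, of fixed size, has uniformly bounded curvature.

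Translate $p_n$ to the origin. Subsequentially, the bowls converge to a vertical plane through the origin, orthogonal to the limit of $e_r(p_n)$. The neighbourhoods converge to a disk through the origin lying on one side of this plane, and hence tangent to it. The result follows. $\square$

**Remark:** When $E$ is stable, Schoen's curvature estimate [21] may be used here instead of Theorem A.1.1. Items (1), (2) and (3) of Theorem B only require this case.

**3.2 - The Lowest Sheet.**

**Proof of Theorem A:** Since $E$ is connected, $h$ has constant sign over it. We suppose that $h>0$. The other case is identical, with lower limits and lowest points replaced by upper limits and highest points. By Lemma 2.2.2, $\alpha:=\liminf h$ is finite.

Let $T$ be as in Lemma 3.1.2, with $b=\alpha+2$, and denote
$$Y:=\Pi(E\cap\{h<\alpha+1\})\cap\{z>T\}.$$
For $y\in Y$, the fibre $\Pi^{-1}(y)$ meets $E\cap\{h\le\alpha+1\}$ transversally, in finitely many points. Since $h$ is strictly monotone along the fibre, exactly one of these points minimises $h$. Denote it by $s(y)$. As $E$ is properly embedded, the local graphs through these points are disjoint and account for all nearby points of $E\cap\{h\le\alpha+1\}$. Thus $Y$ is open and $s:Y\to E$ is smooth.

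Let $\kappa\in\,]0,1[$ be such that $\alpha+\kappa$ is a regular value of $h|_E$, and consider the open set
$$\mathcal O:=\{z>T\}\setminus\Pi(E\cap\{h\le\alpha+\kappa\}).$$
Its boundary in $\{z>T\}$ is the properly embedded one-manifold $\{h\circ s=\alpha+\kappa\}$. We claim that $z$ is bounded over $\mathcal O$.

Suppose the contrary. By Lemma 2.3.1, the component of $\mathcal O$ containing a point at a large height $t$ lies in $\{e^{-2}t\le z\le e^2t\}$. There therefore exist two disjoint simple closed curves in $\{h\circ s=\alpha+\kappa\}$. Their images under $s$ are disjoint simple closed curves in the annulus $E$. Either one of them bounds a disk, or together they bound a compact annulus. In both cases, the maximum principle shows that $h$ is identically $\alpha+\kappa$ over $E$. This contradicts the definition of $\alpha$ and proves the claim.

For large $T'$, the map $s$ is thus a proper embedding of the half-cylinder $\{z\ge T'\}$ into $E$, and $h\le\alpha+\kappa$ over its image. Since $E$ has only one end, this image has relatively compact complement. As $\kappa$ may be taken arbitrarily small, $h\to\alpha$ along $E$.

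Finally, increase $T'$ so that $r\ge R_0$ and $|h-\alpha|\le1$ over $E\cap\{z\ge T'\}$. Applying Lemma 2.2.1 with $\psi=-e^{-(z-T')/2}$ gives
$$|h-\alpha|\le e^{-(z-T')/2}.$$
Both $E$ and $B_\alpha$ are radial graphs over the half-cylinder, with bounded curvature and small slope. By interior elliptic estimates, the difference of the two radial functions is $O(e^{-z/2})$, together with all its derivatives with respect to length. The radial function of $B_\alpha$ has $z$-derivative $1/v$, so that of $E$ is also strictly increasing for large $z$. Inverting it, we conclude by (2.2) that $E$ is paraboloidal outside a compact set. $\square$

## 4 - Solitons Between Two Bowls

Throughout this chapter, $E$ is an exterior soliton over which $h$ is bounded. In particular, $z$ is proper over $E$, and (2.2) holds.

**4.1 - The Upper Bound.**

**Theorem 4.1.1**

*For large $t$,*
$$\mathrm{Area}(E\cap\{t\le z\le t+1\})\lesssim\sqrt t.$$

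We first compare $E$ with the foliation by bowls. Denote $N:=Dh/W$ and $e_m:=(e_r+ve_z)/W$, and write
$$\nu=cN+se_m+\nu_\theta e_\theta,\qquad\tau^2:=1-c^2=s^2+\nu_\theta^2.$$
Then
$$|\nabla h|=W\tau,\qquad W\nu_z=c+vs,\qquad\langle\nabla z,\nabla h\rangle=1-cW\nu_z.$$
Expanding $(W\nu_z-c)^2=v^2s^2$ yields
$$\nu_z^2=W^{-2}\big(1-2\langle\nabla z,\nabla h\rangle\big)+q,\qquad q:=\frac{\tau^2+v^2s^2}{W^2}\in[0,\tau^2].\tag{4.1}$$
By (2.3), (4.1) and the formula for $W\nu_z$,
$$\nu_z^2\le2W^{-2}+2\tau^2,\qquad|Lh|\lesssim z^{-1/2}\tau+\tau^2.\tag{4.2}$$
For large $z$, define
$$\phi:=1-\frac{h^2}z,\qquad m:=\frac1{\sqrt z}\Big(1+\frac hz\Big),\qquad V:=\phi\nabla z+\nabla\phi.$$

**Lemma 4.1.2**

*For large $z$,*
$$\mathrm{div}(mV)\le-\tfrac12z^{-1/2}\tau^2+Cz^{-2}.$$

**Proof:** Let $\mathcal E$ denote any quantity which is $O(z^{-3/2}+z^{-1}\tau^2)$. Observe that $z^{-3/2}\tau\log z$ is of this type.

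We have $\mathrm{div}\,V=L\phi+\phi\nu_z^2$. By (4.2),
$$L\phi=-\frac{2|\nabla h|^2+2hLh}z+\frac{4h\langle\nabla z,\nabla h\rangle}{z^2}-h^2L(z^{-1})=-\frac{2|\nabla h|^2}z+\mathcal E.$$
By (2.2), (4.1) and (4.2),
$$\phi\nu_z^2=\frac1{2z}-\frac{\langle\nabla z,\nabla h\rangle}z+q+\mathcal E.$$
In particular, $(h/z)\,\mathrm{div}\,V=\mathcal E$. Next,
$$V=\nabla z+O(z^{-1}+z^{-1/2}\tau),\qquad\sqrt z\,\nabla m=-\frac{\nabla z}{2z}+\frac{\nabla h}z+O(z^{-2}).$$
Since $|\nabla z|^2=1-\nu_z^2$, it follows that
$$\sqrt z\,\langle\nabla m,V\rangle=-\frac1{2z}+\frac{\langle\nabla z,\nabla h\rangle}z+\mathcal E.$$
Upon adding, the terms $1/2z$ and $\langle\nabla z,\nabla h\rangle/z$ cancel, leaving
$$\sqrt z\,\mathrm{div}(mV)=-\frac{2W^2\tau^2}z+q+\mathcal E.$$
Since $W^2\ge z$ and $q\le\tau^2$, the result follows. $\square$

**Proof of Theorem 4.1.1:** Denote $f:=z+\log\phi$, so that $V=\phi\nabla f$ and $f=z+O(z^{-1})$. The flux of $mV$ through a regular level of $f$ is the non-negative quantity
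$$J(t):=\int_{\{f=t\}}m\phi\,|\nabla f|.$$
Fix a large regular value $t_0$, and denote $E(t):=E\cap\{t_0\le f\le t\}$. By Lemma 4.1.2 and the divergence theorem, for almost all $t$,
$$J(t)+\frac12\int_{E(t)}z^{-1/2}\tau^2\le J(t_0)+C\int_{E(t)}z^{-2}.$$
Since $|\nabla f|=|\nabla z|+O(z^{-1/2})$, it follows from (4.2) that, for large $z$,
$$1\le2|\nabla f|^2+4\tau^2.\tag{4.3}$$
We multiply the last integrand by the right-hand side of (4.3). For large $t_0$, the term in $\tau^2$ is absorbed on the left. The coarea formula then gives
$$J(t)+\frac14\int_{E(t)}z^{-1/2}\tau^2\le J(t_0)+C\int_{t_0}^t\zeta^{-3/2}J(\zeta)\,d\zeta.$$
By Gronwall's inequality, both terms on the left are bounded independently of $t$. The integrals of $|\nabla f|^2$ and of $\tau^2$ over $E\cap\{t-1\le f\le t+2\}$ are therefore $O(\sqrt t)$, and the result follows by (4.3). $\square$

**4.2 - The Lower Bound.**

**Lemma 4.2.1**

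*There exists a universal constant $c_0>0$ such that, for all sufficiently large $t$,*
$$\mathrm{Area}(E\cap\{z\le t\})\ge c_0t^{3/2}.$$

**Proof:** We first show that $\mathrm{dist}(q,E)\ne1$ whenever $q\in B_0$ is sufficiently high. Suppose the contrary. Below, $o(1)$ denotes a quantity tending to zero as $z(q)\to\infty$.

Denote $d:=h/r(q)$. Over $\mathbb B(q,2)$, we have $Dd=-e_r(q)+o(1)$. Over $E\cap\mathbb B(q,2)$, we also have $d=o(1)$ and $Ld=o(1)$. The function
$$F:=|X-q|^2-10d^2$$
therefore attains its minimum over $E\cap\overline{\mathbb B(q,2)}$ at an interior point $p$ with $|p-q|=1+o(1)$.

At this point, $\nu$ is parallel to $(p-q)+o(1)$. Since $d(p)-d(q)=o(1)$, this vector is almost orthogonal to $Dd$, and so $|\nabla d|=1+o(1)$. By (2.1),
$$LF(p)\le6-20+o(1)<0,$$
which is absurd.

By Lemma 2.1.1, $E$ comes arbitrarily close to $B_0$ at arbitrarily great heights. Since $B_0\cap\{z\ge T\}$ is connected, it follows that $\mathrm{dist}(q,E)<1$ for all sufficiently high $q\in B_0$. By the monotonicity formula, the area of $E\cap\mathbb B(q,2)$ is then bounded below by a universal constant. The number of disjoint such balls that fit below height $t$ is at least a universal multiple of $t^{3/2}$, and the result follows. $\square$

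**Proof of Theorem C:** We may suppose that the soliton is non-compact. Upon removing a disk if necessary, it is then an exterior soliton. By Theorem 4.1.1, its area below height $t$ is at most $Ct^{3/2}$. Applying Lemma 4.2.1 to disjoint representatives of its ends, we see that it has at most $C/c_0$ ends.

Suppose now that the soliton $M$ has no boundary. It has polynomial area growth, so Huisken's monotonicity formula [13] applies to the flow $M+te_z$. For all $X_0$ and all $s,T>0$,
$$\frac1{4\pi s}\int_Me^{-|X-X_0|^2/4s}\le\frac1{4\pi(s+T)}\int_Me^{-|X-X_0-Te_z|^2/4(s+T)}.$$
By Theorem 4.1.1, the upper limit of the right-hand side as $T\to\infty$ is bounded independently of $X_0$ and $s$. The entropy, which is the supremum of the left-hand side, is thus finite. $\square$

## 5 - Separating the Ends

**5.1 - Stable Solitons.** Denote $d\mu:=e^z\,d\mathrm{Area}$. A two-sided soliton with shape operator $A$ is **stable** whenever
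$$Q(\psi):=\int\big(|\nabla\psi|^2-|A|^2\psi^2\big)\,d\mu\ge0$$
for all $\psi$ compactly supported in its interior.

**Theorem 5.1.1**

*Every two-sided, stable exterior soliton $\Sigma$ has finite topology.*

**Proof:** Let $\mathcal H$ be the space of smooth $1$-forms in $L^2(\mu)$ which are closed, are co-closed with respect to $\mu$, and pull back to zero over $\partial\Sigma$. We show that the compactly supported cohomology $H^1_c(\mathrm{Int}\,\Sigma)$ injects into $\mathcal H$, and that $\mathcal H$ is finite-dimensional. The result then follows by Poincaré duality.

Since $Lz=1$, every $\psi\in C_0^\infty(\mathrm{Int}\,\Sigma)$ satisfies
$$\int\psi^2\,d\mu=-2\int\psi\langle\nabla\psi,\nabla z\rangle\,d\mu.$$
Hence $\|\psi\|\le2\|\nabla\psi\|$ in $L^2(\mu)$. Given a closed $1$-form $\beta$ compactly supported in the interior, there therefore exists a unique $\psi\in H^1_0(\mu)$ minimising $\|\beta-d\psi\|$. The form $\omega:=\beta-d\psi$ belongs to $\mathcal H$ and depends only on the class of $\beta$.

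If $\omega=0$, then $\psi$ is locally constant outside the support of $\beta$. It vanishes near $\partial\Sigma$. It also vanishes far out on each end, since, by Lemma 2.1.1 and the monotonicity formula, every end has infinite $\mu$-measure. The class of $\beta$ is thus trivial, which proves injectivity.

Now choose compact, connected subdomains $K_1$ and $K_2$ of $\Sigma$ such that $K_1$ is a neighbourhood of $\partial\Sigma$ and $K_2$ is a neighbourhood of $K_1$. Let $\eta$ be a smooth function which vanishes near $\partial\Sigma$ and equals $1$ outside $K_1$. By (1.1) and the Gauss equation, $\mathrm{Ric}-\mathrm{Hess}(z)=-A^2$. The Bochner formula and Kato's inequality thus give, for all $\omega\in\mathcal H$,
$$|\omega|\,\big(L|\omega|+|A|^2|\omega|\big)\ge0$$
in the weak sense. Let $\eta_R$ be a cut-off function which equals $1$ over $\mathbb B(0,R)$, has compact support, and has gradient $O(1/R)$. For large $R$, integrating by parts yields
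$$Q(\eta\eta_R|\omega|)\le\int|\nabla(\eta\eta_R)|^2|\omega|^2\,d\mu\lesssim\int_{K_1}|\omega|^2\,d\mu+R^{-2}\|\omega\|^2.$$

By stability, there exists $w>0$ over $\mathrm{Int}\,\Sigma$ with $Lw+|A|^2w=0$ (see [7]). Thus $Q(\psi)=\int w^2|\nabla(\psi/w)|^2d\mu$. By the Poincaré inequality, $\int_{K_2}\psi^2d\mu\lesssim Q(\psi)$ for all compactly supported $\psi$ which vanish wherever $\eta$ does. Letting $R\to\infty$, we obtain
$$\int_{K_2}|\omega|^2\,d\mu\lesssim\int_{K_1}|\omega|^2\,d\mu\qquad\text{for all }\omega\in\mathcal H.\tag{5.1}$$

Locally, $\omega$ is the differential of a solution of $Lf=0$ which is constant along $\partial\Sigma$. By interior and boundary elliptic estimates, restriction from $L^2(K_2)$ to $L^2(K_1)$ is therefore compact over $\mathcal H$. By unique continuation, both define norms over $\mathcal H$, and by (5.1) these norms are equivalent. It follows that $\mathcal H$ is finite-dimensional. $\square$

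**5.2 - Paraboloidal Walls.** Let $M$ be a connected, properly embedded soliton without boundary. We call a paraboloidal end $G$ a **wall** if it is either disjoint from $M$ or contained in $M$. In the latter case, it represents an end of $M$. Every other end of $M$ has a representative lying either above or below $G$. We say that $G$ **separates** two distinct ends if they lie on opposite sides of $G$, or if one of them is represented by $G$.

**Theorem 5.2.1**

*Let $\xi\ne\xi'$ be ends of $M$. If $\xi$ has a representative disjoint from some $B_s$, then $\xi$ and $\xi'$ are separated by a wall.*

**Proof:** Upon removing from $M$ a large open ball with boundary transverse to $M$, we obtain a component $E$ which contains $\xi$, does not contain $\xi'$, and is disjoint from $B_s$. Let $U$ be the closed side of $B_s$ containing $E$. Let $N_1$ and $N_2$ be the closures of the two components of $\mathbb R^3\setminus M$.

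Let $(E_j)$ be an exhaustion of $E$ by compact, smooth subdomains containing $\partial E$. Choose $k_j\to\infty$ such that $E_j$ lies in the interior of the compact, $g$-mean convex domain
$$D_j:=\{h\ge-k_j,\ z\le k_j\}.$$
For $i=1,2$, minimise the $g$-area of the mod $2$ chain $\partial\Omega+E_j$ amongst all sets $\Omega\subseteq N_i\cap U\cap D_j$ of finite perimeter.

Removing a ball from $\Omega$ produces a competitor, which gives local area bounds independent of $j$. Subsequentially, we thus obtain a set $\Omega_i\subseteq N_i\cap U$ such that
$$\Sigma_i:=\partial\Omega_i+E$$
has boundary $\partial E$ and minimises $g$-area under compactly supported modifications within $N_i\cap U$.

By Appendix A.2, $\Sigma_i\setminus\partial E$ is a smooth, embedded soliton. Each of its components is either disjoint from $M$ or contained in $M$, and is either disjoint from $B_s$ or equal to $B_s$. Every component is two-sided, since it lies either in $M$ or in $\partial\Omega_i$. Apart from $B_s$, every component is also stable. For a component contained in $M$, this is because it minimises to one side, and first Dirichlet eigenfunctions do not change sign.

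Observe that $\Sigma_1+\Sigma_2=\partial(\Omega_1\cup\Omega_2)$. Points of $E$ which do not lie on $\Sigma_1\cup\Sigma_2$ are interior to $\Omega_1\cup\Omega_2$. Points of $M\setminus E$ which do not lie on $\Sigma_1\cup\Sigma_2$ are exterior to it. Consequently,

$(*)$ every generic path joining a point of the first kind to a point of the second kind crosses $\Sigma_1+\Sigma_2$ an odd number of times.

Now discard all components whose closures do not meet $\partial E$. Each of these is a properly embedded surface without boundary which is disjoint from $M$. Since $M$ is connected, it lies on one side of such a surface, so that $(*)$ continues to hold.

What remains is disjoint from $B_s$. Outside a large ball, its non-compact part consists of finitely many stable exterior solitons. By Theorem 5.1.1, these have finitely many ends, all annular. By Theorem A, applied after a vertical translation, all of these ends are paraboloidal. We thus obtain finitely many walls, any two of which are either disjoint or equal outside a compact set.

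Suppose that none of these walls separates $\xi$ from $\xi'$. Then neither end is represented by one of them, and both lie on the same side of each. The walls are disjoint graphs over the complement of a disk. Points far out in $\xi$ and $\xi'$ may therefore be joined by a path which avoids every wall and remains outside any prescribed compact set. This contradicts $(*)$, and completes the proof. $\square$

**5.3 - Conclusion.**

**Proof of Theorem B:** We first show that every end of $M$ has a representative disjoint from some $B_s$. If $M$ has only one end, this is the hypothesis. Otherwise, Theorem 5.2.1 provides a wall $G$, of height $\alpha$, say. Every end of $M$ is represented by $G$, lies above it, or lies below it. It thus has a representative disjoint from $B_{\alpha-1}$ or from $B_{\alpha+1}$. Item (4) now follows by Theorem A.

Theorem 5.2.1 now applies to every pair of distinct ends. Item (1) follows, with $\alpha$ the height of the separating wall.

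By (1), at most one end satisfies $h_+=+\infty$, and at most one satisfies $h_-=-\infty$. Every other end has a representative over which $h$ is bounded. By Theorem C, this representative has finitely many ends, so that the end in question is isolated. Its area is controlled by Theorem 4.1.1 and Lemma 4.2.1. This proves (2).

Finally, the space of ends is second countable, and so has only countably many isolated points. Item (3) therefore follows from (2). $\square$

**Proof of Corollary D:** If $M$ has finite topology, then all its ends are annular, and hence paraboloidal by Theorem B. In particular, $h$ is bounded over $M$, and the entropy is finite by Theorem C. If $M$ has finite genus and one end, then it has finite topology, and $h$ tends to some constant $\alpha$ along $M$. By the maximum principle, $h$ is identically $\alpha$, so that $M=B_\alpha$. $\square$

## A - Standard Results

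**A.1 - Curvature and Area.** Near any point $p$, solitons are minimal for the metric $e^{z-z(p)}\delta$, which, up to translation, does not depend on $p$. The local estimates of minimal surface theory in $3$-manifolds therefore hold for solitons with uniform constants.

In particular, by the monotonicity formula, a soliton passing through $p$ and proper in $\mathbb B(p,1)$ has area in this ball bounded below by a universal constant. By [21], a two-sided stable soliton has universally bounded curvature at distance at least $1$ from its boundary.

We also use the one-sided curvature estimate of Colding & Minicozzi [3, Theorem 0.2 and Corollary 0.4], in its version for Riemannian $3$-manifolds (compare [19]). It takes the following form.

**Theorem A.1.1**

*There exist $\epsilon,C>0$ with the following property. Let $\Sigma$ and $\Sigma'$ be disjoint solitons, properly embedded in $\mathbb B(p,1/2)$. Suppose that $\Sigma$ is simply connected and contains $p$, and that $\Sigma'$ meets $\mathbb B(p,\epsilon)$. Then $|A|\le C$ over the component of $\Sigma\cap\mathbb B(p,\epsilon)$ containing $p$.*

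**A.2 - The Plateau Problem with Barriers.** Consider a mod $2$ chain in a Riemannian $3$-manifold which minimises area subject to remaining inside finitely many closed, mean convex domains. Away from its boundary, it is a smooth, embedded minimal surface. If one of its components touches the boundary of one of these domains, then it is contained in that boundary. Sequences of such minimisers with locally bounded area subconverge to minimisers. See [20] for the barrier principle, and [5] and [8] for its use in separating ends.

## B - Bibliography

[1] Clutterbuck J., Schnürer O., Schulze F., Stability of translating solutions to mean curvature flow, *Calc. Var. Partial Differential Equations*, **29**, (2007), 281–293

[2] Colding T. H., Minicozzi W. P., Complete properly embedded minimal surfaces in $\mathbb R^3$, *Duke Math. J.*, **107**, (2001), 421–426

[3] Colding T. H., Minicozzi W. P., The space of embedded minimal surfaces of fixed genus in a 3-manifold IV; Locally simply connected, *Ann. of Math.*, **160**, (2004), 573–615

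[4] Collin P., Topologie et courbure des surfaces minimales proprement plongées de $\mathbb R^3$, *Ann. of Math.*, **145**, (1997), 1–31

[5] Collin P., Kusner R., Meeks W. H., Rosenberg H., The topology, geometry and conformal structure of properly embedded minimal surfaces, *J. Differential Geom.*, **67**, (2004), 377–393

[6] Dávila J., del Pino M., Nguyen X. H., Finite topology self-translating surfaces for the mean curvature flow in $\mathbb R^3$, *Adv. Math.*, **320**, (2017), 674–729

[7] Fischer-Colbrie D., Schoen R., The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, *Comm. Pure Appl. Math.*, **33**, (1980), 199–211

[8] Frohman C., Meeks W. H., The ordering theorem for the ends of properly embedded minimal surfaces, *Topology*, **36**, (1997), 605–617

[9] Gama E. S., Martín F., Møller N. M., Finite entropy translating solitons in slabs, arXiv:2209.01640

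[10] Gama E. S., Martín F., Møller N. M., Collapsed translating solitons with planar wings, arXiv:2610.31669

[11] Hershkovits O., Translators asymptotic to cylinders, arXiv:1805.10553

[12] Hoffman D., Martín F., White B., Scherk-like translators for mean curvature flow, *J. Differential Geom.*, **122**, (2022), 421–465

[13] Huisken G., Asymptotic behavior for singularities of the mean curvature flow, *J. Differential Geom.*, **31**, (1990), 285–299

[14] Ilmanen T., Elliptic regularization and partial regularity for motion by mean curvature, *Mem. Amer. Math. Soc.*, **108**, (1994)

[15] Impera D., Rimoldi M., Poincaré inequality and topological rigidity of translators and self-expanders for the mean curvature flow, arXiv:2310.12722

[16] Kunikawa K., Sharp estimates for bounded ancient caloric functions and ends of translating solitons, arXiv:2612.28063

[17] Kunikawa K., Saito S., Remarks on topology of stable translating solitons, arXiv:1804.05463

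[18] Martín F., Savas-Halilaj A., Smoczyk K., On the topology of translating solitons of the mean curvature flow, arXiv:1404.6703

[19] Meeks W. H., Rosenberg H., The minimal lamination closure theorem, *Duke Math. J.*, **133**, (2006), 467–497

[20] Meeks W. H., Yau S. T., The existence of embedded minimal surfaces and the problem of uniqueness, *Math. Z.*, **179**, (1982), 151–168

[21] Schoen R., Estimates for stable minimal surfaces in three dimensional manifolds, in *Seminar on Minimal Submanifolds*, Ann. of Math. Stud., **103**, (1983), 111–126

[22] Smith G., On complete embedded translating solitons of the mean curvature flow that are of finite genus, arXiv:1501.04149

[23] Entropy gaps and classification of translating surfaces, arXiv:2612.38718
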